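# Persistence time of immunising infections and the critical community size

Claude

*Autonomous unpublished manuscript*

**Abstract**

For the stochastic susceptible-infectious-removed (SIR) model with births and deaths, we obtain explicit asymptotic formulae for the time that an endemic infection takes to fade out. We work in the regime of childhood diseases, where an infection is brief compared with a lifetime, and allow latent periods, non-exponential infectious periods and heterogeneous infectivity. The parameters enter only through a damping rate $\Gamma$ and a scaled population size $\Lambda$. We prove that the extinction time $T$ satisfies $-\ln E[e^{-\Gamma T}]\sim\kappa\Lambda$, for an explicit universal constant $\kappa\approx1.68$. We also find the behaviour of $E[T]$, both when $\Lambda$ diverges and when it converges. This determines Bartlett's critical community size to first order. Heterogeneous infectivity reduces persistence, a more variable latent period increases it, and a more variable infectious period can do either.

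**Keywords: Stochastic epidemic models; critical community size; endemic fade-out; Hamilton-Jacobi equation; stochastic averaging**

## 1 Introduction

Measles persists in large cities but repeatedly fades out in small ones. Bartlett [2, 3] called the dividing population the critical community size, and sought to explain it by a stochastic SIR model with a steady supply of susceptibles. The mathematical problem is to find the mean time $\tau$ from endemicity to extinction in a community of typical size $N$. Extinction in such models is among the open problems listed by Britton et al. [4].

Two approaches have been taken. Nåsell [14, 15] approximated the endemic distribution using a normal law, and Andersson and Britton [1] extended this method to gamma-distributed latent and infectious periods. The resulting formulae are explicit, but they rely on the normal approximation in its far tail, where it fails [6]. The second approach seeks a result of the form
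$$\lim_{N\to\infty}\frac{\ln\tau}{N}=A. \tag{1}$$
Van Herwaarden and Grasman [9] computed $A$ numerically from a Hamiltonian system. Kamenev and Meerson [10] studied the same system numerically, and analytically close to the epidemic threshold. Rigorous large deviations theory for epidemic models [12] expresses $A$ as the value of a control problem, but does not solve that problem. Moreover, (1) holds all other parameters fixed as $N$ grows. It therefore says nothing about communities of near-critical size, for which $NA$ is of order one.

For a heterogeneous susceptible-infectious-susceptible model, Clancy [5] found $A$ explicitly. His observation was that the Hamilton-Jacobi equation need not be solved everywhere. It is enough to find a one-parameter family, joining endemicity to extinction, along which the equation factorises and becomes an ordinary differential equation. The resulting formula can then be used to compare populations by convex ordering.

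We carry this idea over to Bartlett's problem. Here the family consists of the closed orbits of an undamped epidemic oscillation, labelled by their energy. Consider the basic SIR model, with reproduction number $R_0>1$, death rate $\mu$, and ratio $\varepsilon$ of mean infectious period to mean lifetime. As $\varepsilon\to0$ we obtain
$$\ln(\mu\tau)\sim\kappa(R_0-1)N\varepsilon^2\quad\text{if } N\varepsilon^2\to\infty,$$
$$R_0\mu\tau\to\Theta(\Lambda)\quad\text{if }(R_0-1)N\varepsilon^2\to\Lambda\in(0,\infty),$$
where $\kappa$ and $\Theta$ are explicit integrals. The normal approximation gives $1/2$ in place of $\kappa\approx1.68$. To our knowledge these formulae are new, and are the first rigorous asymptotics for $\tau$ in this regime.

Several of our tools are borrowed. The nearly conservative scaling of the deterministic epidemic appears in Schwartz and Smith [18]. Averaging over closed orbits is classical [8], and Parker and Kamenev [17] applied it formally to predator-prey extinction. Perturbed test functions are developed in [16], and in exponential form in [7].

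Section 2 defines the model, and section 3 sets out the reduced Hamilton-Jacobi equation. The main result, theorem 1, is proved in section 4, with one estimate deferred to the Appendix. Sections 5 and 6 treat heterogeneous infectivity and the latent and infectious period distributions. Section 7 describes what remains open.

## 2 The SIR infection model with births and deaths

Susceptibles are born at rate $N\mu$, where $N$ is an integer, and each individual dies at rate $\mu$. An infected individual passes through stages from $\{1,\dots,k\}$. It starts in stage $j$ with probability $\alpha_j$ and moves from $i$ to $j$ at rate $Q_{ij}$. In stage $i$ it has infectivity $\beta_i\ge0$, and recovers, with permanent immunity, at rate $\gamma_i$. Put $Q_{ii}=-\gamma_i-\sum_{j\ne i}Q_{ij}$.

We assume that every stage can be visited, and that from every stage it is possible to reach both recovery and a stage with $\beta_i>0$. The numbers $S$ of susceptibles and $I=(I_1,\dots,I_k)$ of infected individuals form a Markov chain with the rates of table 1.

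| Event | State transition | Transition rate |
|---|---|---|
| Birth | $S\to S+1$ | $N\mu$ |
| Death of a susceptible | $S\to S-1$ | $\mu S$ |
| Infection | $(S,I_j)\to(S-1,I_j+1)$ | $\alpha_j(S/N)\sum_i\beta_iI_i$ |
| Change of stage | $(I_i,I_j)\to(I_i-1,I_j+1)$ | $Q_{ij}I_i$ |
| Recovery or death | $I_i\to I_i-1$ | $(\gamma_i+\mu)I_i$ |

*Table 1: Transition rates. The basic SIR model is the case $k=1$.*

Let $T$ be the first time that $I=0$, and let $\tau=E[T]$. Regard $\alpha,I$ as row vectors and $\beta$ as a column vector. Set
$$G=(\mu\,\mathrm{Id}-Q)^{-1},\quad R_0=\alpha G\beta,\quad\lambda=\beta/R_0,\quad\pi=\alpha G,\quad\frac1\nu=N\mu\Big(1-\frac1{R_0}\Big).$$
The deterministic endemic equilibrium is $S=N/R_0$, $I=\pi/\nu$. Unless otherwise stated, the process starts from this point, rounded up to integers.

The generation interval has density $\alpha e^{-tG^{-1}}\lambda$, with first two moments $m_1=\alpha G^2\lambda$ and $m_2=2\alpha G^3\lambda$. If $S$ is held at $N/R_0$, the number of infections caused by one case has mean 1. Denote its variance by $\sigma^2$. Define
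$$\Gamma=\mu\Big(1+\frac{(R_0-1)m_2}{2m_1^2}\Big),\qquad\Lambda=N\mu^2\Big(1-\frac1{R_0}\Big)\frac{2m_1^2+(R_0-1)m_2}{\sigma^2}. \tag{2}$$
For $k=1$ we have $\Gamma=R_0\mu$ and $\Lambda=(R_0-1)N\varepsilon^2$, with $\varepsilon=\mu/(\gamma_1+\mu)$.

Throughout, $\alpha,Q,\beta$ are fixed and $\mu\to0$. The quantities $R_0,m_1,m_2,\sigma^2$ then have positive limits, and we assume that the limit of $R_0$ exceeds 1. The size $N$ may depend on $\mu$ in any way, subject to
$$\Lambda\ge\Lambda_0\quad\text{for some fixed }\Lambda_0>0.$$
The letters $c,C$ denote positive constants, independent of $\mu$ and $N$, whose values may change from line to line.

## 3 General theory regarding weakly damped oscillations

Let $\mathcal L$ be the generator of the chain, and define
$$\mathcal Hf=\frac{1}{\Lambda\Gamma}\,e^{-\Lambda f}\mathcal Le^{\Lambda f}.$$
Replacing increments of $f$ by derivatives turns $\mathcal Hf=0$ into a Hamilton-Jacobi equation of the kind used in [5]. We keep the exact operator, because inequalities for $\mathcal Hf$ give supermartingales and submartingales.

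To leading order, the scaled epidemic will follow the system
$$\dot x=1-y,\qquad\dot y=xy\qquad(y>0). \tag{3}$$
This conserves the energy
$$h(x,y)=\tfrac12x^2+y-1-\ln y.$$
We set $h=\infty$ when $y=0$. Write $D=(1-y)\partial_x+xy\,\partial_y$ and $z=\ln y$, and define
$$a(E)=\iint_{h\le E}dx\,dz,\qquad b(E)=\iint_{h\le E}e^{-z}\,dx\,dz.$$

Let $\xi(z)$ be the increasing analytic function with $\xi^2/2=e^z-1-z$. In the coordinates $(x,\xi)$, system (3) is rotation about the origin with smooth angular velocity $\Omega=d\xi/dz>0$. Expanding the integrands in powers of $\xi$ shows that $a(E)/E$ and $b(E)/E$ are smooth and positive on $[0,\infty)$.

The orbit $h=E$ has period $a'(E)$. Denote time averages over it by $\langle\cdot\rangle$. Since $1-y=Dx$ and $(1-y)x^2=D(x^3/3)$, both functions have average zero. Green's theorem gives $\oint x^2dt=\oint x\,dz=a$ and $\oint(1/y-1)\,dt=\oint e^{-z}dx=b$. Hence
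$$\langle x^2\rangle=\frac a{a'},\qquad\Big\langle\frac{(y-1)^2}{y}\Big\rangle=\frac b{a'},\qquad\Big\langle\frac1y\Big\rangle=\frac{b'}{a'},\qquad b'=a'+b. \tag{4}$$

For any smooth $g$, the equation
$$D\chi=\langle g\rangle-g \tag{5}$$
has a smooth solution. To see this, let $R_\phi$ be rotation through the angle $\phi$ in the $(x,\xi)$ plane. The function $\langle g\rangle$ is smooth, being the ratio of the rotational averages of $g/\Omega$ and $1/\Omega$. The function $\tilde g=(\langle g\rangle-g)/\Omega$ has rotational average zero, so the average of $\phi\,\tilde g\circ R_\phi$ over one full turn solves (5). If $g$ vanishes to second order at $(x,y)=(0,1)$, then so does $\chi$.

We shall see that on functions $F$ of the energy, $\mathcal H$ reduces to
$$\overline{\mathcal H}F=\frac1{a'}\Big\{F'\,(bF'-a)+\frac1\Lambda(bF')'\Big\}. \tag{6}$$
For $\Lambda=\infty$ the equation $\overline{\mathcal H}F=0$ factorises. Its non-trivial solution, and the total increment of that solution, are
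$$V(E)=\int_0^E\frac{a(r)}{b(r)}\,dr,\qquad\kappa=\int_0^\infty\frac{a(r)}{b(r)}\,dr. \tag{7}$$
By (4), $b(E)=\int_0^Ee^{E-r}a'(r)\,dr$. As $a$ grows polynomially, $\kappa$ is finite, and as $b<e^Ea$, we have $\kappa>1$. Numerical integration gives $\kappa\approx1.68$.

Since $(bV')'=a'$, we have for every $\Lambda$ and every constant $\theta$
$$\overline{\mathcal H}(\theta V)=\theta(\theta-1)\frac{a^2}{a'b}+\frac\theta\Lambda. \tag{8}$$

We also need the smooth function
$$\Psi(E)=\Lambda\int_0^E\frac{e^{\Lambda V(r)}}{b(r)}\int_0^ra'(t)e^{-\Lambda V(t)}\,dt\,dr,\qquad\Theta(\Lambda)=\Psi(\infty). \tag{9}$$
It satisfies $\Lambda^{-1}(b\Psi')'-a\Psi'=a'$, which is equivalent to
$$\Lambda\,\overline{\mathcal H}\big(\Lambda^{-1}\ln(1+\Psi)\big)=\frac1{1+\Psi}. \tag{10}$$
From (9), $\Theta(\Lambda)/\Lambda$ is continuous and increasing, and lies between $\kappa$ and $\kappa e^{\kappa\Lambda}$. Thus $\Theta$ is an increasing bijection of $(0,\infty)$.

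## 4 Asymptotic persistence time formulae

For the proofs, choose the time unit so that $m_1=1$. The rates $Q,\beta$ then depend on $\mu$, but converge. Put
$$m=m_2/2,\qquad\delta^2=\mu(R_0-1),\qquad v=G\lambda,\qquad u=Gv.$$
The entries of $v$ are bounded away from zero, and
$$\alpha v=\alpha u=\pi\lambda=\pi v=1,\qquad\pi u=m,\qquad\Gamma=\mu+m\delta^2,\qquad\nu\sigma^2/2=\Gamma/\Lambda.$$
In particular $\Gamma\asymp\delta^2$ and $\nu\asymp\delta^2/\Lambda\le C\delta^2$.

Define the scaled variables
$$s=\frac{R_0S}N=1+\delta x,\qquad w=\nu I,\qquad y=wv,\qquad X=x+\delta(wu-m).$$
Table 1 gives the exact identities
$$\begin{aligned}\mathcal Lx&=\delta(1-s\,w\lambda)-\mu x,&\mathcal Ly&=(s-1)\,w\lambda,\\ \mathcal L(wu)&=s\,w\lambda-y,&\mathcal LX&=\delta(1-y)-\mu x.\end{aligned} \tag{11}$$
We write $\Delta$ for the increment in a transition, and $\sum$ for a sum over transitions weighted by their rates. Always $\Delta w=O(\nu)$ and $\Delta x,\Delta X=O(\delta\nu)$. Finally, write $h=h(x,y)$, and set
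$$Y=y-\delta X\,wu,\qquad\mathcal E=h(X,Y).$$

The first lemma justifies the reduction (6). Its error term becomes smaller near equilibrium, which lets us treat all values of $\Lambda$ together.

**Lemma 1.** Fix $K$ and a smooth function $F$ on $[0,\infty)$. For small $\mu$ there are functions $f^\pm$ of the state, equal to $F(h)+O(\delta)$ on $\{h\le K+1\}$, such that on $\{h\le K\}$
$$\mathcal Hf^+\le\overline{\mathcal H}F(\mathcal E)+C\delta(\mathcal E+\Lambda^{-1}),\qquad\mathcal Hf^-\ge\overline{\mathcal H}F(\mathcal E)-C\delta(\mathcal E+\Lambda^{-1}).$$

*Proof.* On $\{h\le K+1\}$ the variables $x,y,1/y,w$ are bounded, and the total transition rate is $O(1/\nu)$. Let $\zeta=w-y\pi$ and $r=|x|+|y-1|+|\zeta|$. Then
$$w\lambda=y+O(|\zeta|),\qquad wu=my+O(|\zeta|),\qquad X-x,\ Y-y=O(\delta r).$$

Let $\mathcal B$ denote differentiation along the mean drift of $(x,w)$. It agrees with $\mathcal L$ on linear functions. By (11) and the product rule,
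$$\mathcal BY=\delta Xy-\delta^2\big\{(wu-m)w\lambda+(1-y)wu+xX\,w\lambda\big\}+\delta\mu x\,wu.$$
The first two terms in braces sum to $O(|\zeta|)$. Substituting $y=Y+\delta X\,wu$ here and in (11), we find
$$\begin{aligned}\mathcal BX&=\delta(1-Y)-\delta^2mXY-\mu X+O(\delta^2|\zeta|+\delta^3r),\\ \mathcal BY&=\delta XY+\delta^2(m-1)X^2Y+O(\delta^2|\zeta|+\delta^3r).\end{aligned} \tag{12}$$
The gradient of $h$ at $(X,Y)$ is $O(r)$, so
$$\mathcal B\mathcal E=-\Gamma X^2-\delta^2X^2(Y-1)+O(\delta^2|\zeta|r+\delta^3r^2). \tag{13}$$

Next, $\zeta v=0$ and $\mathcal B\zeta=\zeta M+O(\delta r)$, where $M=\lambda\alpha-G^{-1}$. The matrix $M$ has non-negative off-diagonal entries and satisfies $Mv=0$. Both it and its limit as $\mu\to0$ are irreducible. By the Perron-Frobenius theorem, $P(\zeta)=\int_0^\infty|\zeta e^{tM}|^2dt$ is therefore a uniformly bounded quadratic form on $\{\zeta v=0\}$. It satisfies
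$$\mathcal BP(\zeta)=-|\zeta|^2+O(\delta|\zeta|r). \tag{14}$$

When $s=1$ we have $\sum(\Delta y)^2=\nu\,wd$, where $d$ is the column vector with entries
$$d_i=\lambda_i\sum_j\alpha_jv_j^2+\sum_{j\ne i}Q_{ij}(v_j-v_i)^2+(\gamma_i+\mu)v_i^2.$$
Follow one infected individual with $s$ held at 1. Its number of offspring so far, plus the entry of $v$ for its current stage (zero after removal), is a martingale. Its initial variance is $\sum_j\alpha_jv_j^2-1$, and the mean time spent in stage $i$ is $\pi_i$. Adding the expected quadratic variation to the initial variance gives $\sigma^2=\pi d$. Consequently
$$\sum(\Delta y)^2=\nu\big(\sigma^2Y+O(|\zeta|+\delta)\big). \tag{15}$$

With $F',F''$ evaluated at $h(x,y)$, define
$$g(x,y)=-x^2F'-\frac{\delta^2}\Gamma x^2(y-1)F'+\frac{(y-1)^2}yF'^2+\frac1\Lambda\Big\{\frac{(y-1)^2}yF''+\frac{F'}y\Big\}.$$
By (4), $\langle g\rangle=\overline{\mathcal H}F$. Let $\chi$ solve (5). Its derivatives are uniformly bounded on compact sets. The first three terms of $g$ vanish to second order at $(0,1)$, so $\nabla\chi(X,Y)=O(r+\Lambda^{-1})$. Take
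$$f^\pm=F(\mathcal E)+\frac\Gamma\delta\,\chi(X,Y)\pm\delta P(\zeta).$$

For $f=f^\pm$, split $\Gamma\mathcal Hf$ as
$$\mathcal Bf+(\mathcal Lf-\mathcal Bf)+\Lambda^{-1}\sum\big(e^{\Lambda\Delta f}-1-\Lambda\Delta f\big),$$
and put $\mathcal R=\delta^2|\zeta|(r+\Lambda^{-1})+\delta^3(r^2+\Lambda^{-1})$. By (12)–(14), the first term is
$$-\Gamma X^2F'-\delta^2X^2(Y-1)F'+\Gamma D\chi\mp\delta|\zeta|^2+O(\mathcal R).$$
By Taylor's theorem and (15), the second is
$$\frac\Gamma\Lambda\Big\{\frac{(Y-1)^2}YF''+\frac{F'}Y\Big\}+O\big(\nu(|\zeta|+\delta)\big),$$
and this error is $O(\mathcal R)$. For the third, note that $\Lambda\Delta f=O(\delta^2)$ and
$$\Delta f=(1-1/Y)F'\,\Delta y+O\big(\delta\nu(r+\Lambda^{-1})\big).$$
By (15), the third term is therefore $\Gamma F'^2(Y-1)^2/Y+O(\mathcal R)$. Adding the three terms and using (5),
$$\Gamma\mathcal Hf^\pm=\Gamma\,\overline{\mathcal H}F(\mathcal E)\mp\delta|\zeta|^2+O(\mathcal R).$$
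Finally, $r^2\le C(\mathcal E+|\zeta|^2)$. So by the arithmetic-geometric mean inequality, the error is at most $\delta|\zeta|^2+C\delta^3(\mathcal E+\Lambda^{-1})$ in absolute value, for small $\delta$. Dividing by $\Gamma$ completes the proof. $\square$

The second lemma says that little further cost is needed to pass from a large oscillation to extinction. It is proved in the Appendix. Let $|I|=\sum_iI_i$, and let $\mathcal G$ be the set of states with $S+|I|\le2N$.

**Lemma 2.** For each $\eta>0$ there is a $K$ such that, for small $\mu$ and every initial state in $\mathcal G$ with $h>K$,
$$\Pr(T\le\eta/\Gamma)\ge e^{-\eta\Lambda}.$$

We can now state the main result.

**Theorem 1.** Consider the model of table 1 as $\mu\to0$, with $\Lambda$ bounded away from zero. Let $\Gamma,\Lambda$ be given by (2), $\kappa$ by (7) and $\Theta$ by (9).

(i) In all cases, $\displaystyle-\frac1\Lambda\ln E[e^{-\Gamma T}]\to\kappa$.

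(ii) If $\Lambda\to\infty$, at any rate, then $\displaystyle\frac{\ln(\Gamma\tau)}\Lambda\to\kappa$.

(iii) If $\Lambda\to\Lambda_\infty<\infty$, then $\Gamma\tau\to\Theta(\Lambda_\infty)$.

*Proof.* Fix $\eta\in(0,1)$, and take $K$ at least as large as lemma 2 requires. Let $T_K\le T$ be the first time that $h>K$. At that time $h=K+o(1)$ and the state lies in $\mathcal G$.

(i) Apply lemma 1 twice, setting $\varphi_+=e^{\Lambda f^+}$ with $F=(1-\eta)V$, and $\varphi_-=e^{\Lambda f^-}$ with $F=(1+\eta)V$. On $[0,K+1]$ we have $a^2/(a'b)\ge cE$. So for small $\mu$, (8) gives
$$\mathcal L\varphi_+\le\Gamma(1-c\Lambda\mathcal E)\varphi_+,\qquad\mathcal L\varphi_-\ge\Gamma\varphi_-\qquad\text{on }\{h\le K\}. \tag{16}$$
Stopped at $T_K$, the process $e^{-\Gamma t}\varphi_+$ is thus a bounded supermartingale. Initially $h=o(1)$, so
$$E[e^{-\Gamma T}]\le E[e^{-\Gamma T_K}]\le\exp\{-\Lambda((1-\eta)V(K)-o(1))\}.$$
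Likewise $e^{-\Gamma t}\varphi_-$ is a bounded submartingale. From every state with $h\le K$, therefore,
$$E[e^{-\Gamma T_K}]\ge\exp\{-\Lambda((1+\eta)\kappa+o(1))\}.$$
From a state of $\mathcal G$ with $h>K$, lemma 2 gives $E[e^{-\Gamma T}]\ge e^{-\eta-\eta\Lambda}$. Apply the strong Markov property, and let $\eta\to0$ and $K\to\infty$. This proves (i), and also shows that
$$p:=\inf_{\mathcal G}E[e^{-\Gamma T}]\ge e^{-(\kappa+o(1))\Lambda},$$
where the infimum is over initial states.

(ii) From a state of $\mathcal G$, run the process for an independent exponential time of rate $\Gamma$. Extinction occurs with probability at least $p$. Then wait, if necessary, for the process to return to $\mathcal G$, and repeat.

Outside $\mathcal G$ we have $\mathcal L(S+|I|)\le-N\mu$. The mean wait is therefore at most the mean number of births in the preceding run divided by $N\mu$, which is the mean length of that run. Hence
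$$\sup_{\mathcal G}E[\Gamma T]\le2/p\le2e^{(\kappa+o(1))\Lambda}. \tag{17}$$

For the lower bound, the right side of the first inequality in (16) is positive only when $\Lambda\mathcal E<1/c$. At such states $\varphi_+=e^{o(\Lambda)}$. Thus $\mathcal L\varphi_+\le\Gamma e^{o(\Lambda)}$ throughout $\{h\le K\}$, and Dynkin's formula gives
$$e^{o(\Lambda)}\,E[\Gamma T_K]\ge e^{\Lambda((1-\eta)V(K)-o(1))}-e^{o(\Lambda)}.$$
Letting $\eta\to0$ and $K\to\infty$ proves (ii).

(iii) Define $\Psi$ using $\Lambda_\infty$, and apply lemma 1 to $F=\Lambda_\infty^{-1}\ln(1+\Psi)$. Then $e^{\Lambda f^\pm}=1+\Psi(h)+o(1)$. By (10), on $\{h\le K\}$,
$$\mathcal Le^{\Lambda f^+}\le\Gamma(1+o(1)),\qquad\mathcal Le^{\Lambda f^-}\ge\Gamma(1-o(1)).$$
Dynkin's formula yields $E[\Gamma T_K]\to\Psi(K)$.

After $T_K$, run the process for time $\eta/\Gamma$ and wait for it to return to $\mathcal G$. This takes mean time at most $2\eta/\Gamma$. By lemma 2 the infection survives with probability at most $\eta\Lambda$. So by (17), $E[\Gamma(T-T_K)]\le C\eta$, with $C$ independent of $\eta$ and $K$. Let $\eta\to0$ and $K\to\infty$. $\square$

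For fixed $\mu$, let $\underline A$ and $\overline A$ be the lower and upper limits of $(\ln\tau)/N$ as $N\to\infty$. For fixed $t>0$, define the critical community size $N_c$ as the largest $N$ for which $\tau$ is at most $t$ lifetimes, that is, $\tau\le t/\mu$.

**Corollary.** Evaluate $R_0,m_1,m_2,\sigma^2$ at $\mu=0$, and put
$$A_0=\kappa\Big(1-\frac1{R_0}\Big)\frac{2m_1^2+(R_0-1)m_2}{\sigma^2},\qquad\Gamma_0=1+\frac{(R_0-1)m_2}{2m_1^2}.$$
Then, as $\mu\to0$,
$$\underline A\sim\overline A\sim A_0\mu^2,\qquad N_c\sim\frac{\kappa\,\Theta^{-1}(\Gamma_0t)}{A_0\mu^2}. \tag{18}$$

*Proof.* We have $\kappa\Lambda\sim A_0N\mu^2$ and $\Gamma\sim\Gamma_0\mu$. Theorem 1(ii) holds along every sequence with $N\ge\mu^{-3}$, and hence uniformly over such $N$. In that range $\ln\Gamma=o(\Lambda)$, which gives the first statement.

Now fix $0<\Lambda_1<\Theta^{-1}(\Gamma_0t)<\Lambda_2$. By part (iii), $\mu\tau<t$ eventually if $\Lambda\to\Lambda_1$. By parts (ii) and (iii), applied along subsequences, $\mu\tau>t$ eventually for all $N$ with $\Lambda\ge\Lambda_2$. This gives the second statement. $\square$

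Theorem 1(i) has a direct interpretation: $E[e^{-\Gamma T}]$ is the probability of fade-out before an independent exponential time of mean $1/\Gamma$. As an illustration, take exponential latent and infectious periods of means 8 and 5 days, $R_0=15$, and a mean lifetime of 70 years. Then $1/\Gamma$ is about 6 years, and $\kappa\Lambda=1$ at $N\approx2\times10^5$. This is the order of magnitude that Bartlett [3] observed for measles, although the model omits seasonality.

## 5 The effect of heterogeneity in infectivity

Suppose that each case has its infectivity multiplied by an independent copy of a random variable $Z$, which has mean 1 and takes finitely many positive values. This is a model of the form in section 2, with one copy of the stages for each value of $Z$. Following [5], we compare populations by convex order: $Z^{(1)}\le_{cv}Z^{(2)}$ means that $E[\phi(Z^{(1)})]\le E[\phi(Z^{(2)})]$ for every convex $\phi$.

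**Theorem 2.** Consider two populations that differ only in the distribution of $Z$, with $Z^{(1)}\le_{cv}Z^{(2)}$. Then
$$\lim_{\mu\to0}\frac{N_c^{(2)}}{N_c^{(1)}}=\frac{A_0^{(1)}}{A_0^{(2)}}=\frac{E[(Z^{(2)})^2]}{E[(Z^{(1)})^2]}\ge1.$$

*Proof.* The values of $R_0,m_1,m_2$ do not depend on $Z$. With $S$ held at $N/R_0$, the number of infections caused by one case is conditionally Poisson with mean $ZW$. Here $W$ is determined by the case's passage through the stages, and $E[W]=1$. Hence $\sigma^2=1+\mathrm{Var}(ZW)=E[Z^2]E[W^2]$. The result follows from (18). $\square$

To leading order, then, a heterogeneous community of size $N$ sustains infection for as long as a homogeneous one of size $N/E[Z^2]$.

## 6 The effect of the latent and infectious period distributions

Now suppose that each case has a latent period $T_L$, which may be identically zero, followed by an independent infectious period $T_I$ of constant infectivity. Both have phase-type distributions, and we scale time so that $E[T_I]=1$. The generation interval is the sum of $T_L$ and an independent variable with density $\Pr(T_I>t)$. At $\mu=0$, therefore,
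$$\sigma^2=E[T_I^2],\quad m_1=E[T_L]+\tfrac12E[T_I^2],\quad m_2=E[T_L^2]+E[T_L]E[T_I^2]+\tfrac13E[T_I^3]. \tag{19}$$

**Theorem 3.** Hold $R_0$ fixed.

(i) Increasing $T_L$ in convex order cannot decrease $A_0$, and cannot increase $\lim_{\mu\to0}\mu^2N_c$.

(ii) Replacing an exponential infectious period by an Erlang period with $n\ge2$ stages and the same mean increases $A_0$ if and only if
$$2E[T_L]^2+(R_0-1)E[T_L^2]>\Big(1+\frac1n\Big)\frac{4R_0-1}3. \tag{20}$$

*Proof.* (i) In (19) only $m_2$ changes, and it does not decrease. So $\Gamma_0$ does not decrease, while $A_0/\Gamma_0$ is unchanged. Since $\Theta(\Lambda)/\Lambda$ is increasing, $\Theta^{-1}(\Gamma_0t)/\Gamma_0$ is decreasing in $\Gamma_0$. Both claims follow from (18).

(ii) Put $z=1+1/n$, so that $E[T_I^2]=z$ and $E[T_I^3]=z(2z-1)$. Up to a positive factor and an additive constant, neither depending on $z$, the value of $A_0$ is
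$$\frac{2E[T_L]^2+(R_0-1)E[T_L^2]}z+\frac{4R_0-1}6\,z.$$
Comparing with the value at $z=2$ gives (20). $\square$

Without a latent period, (20) always fails, so a more regular infectious period reduces the persistence exponent. With a long enough latent period it has the opposite effect. Simulation studies have reported effects of both signs [11, 13], and theorem 3 shows that both can occur without seasonal forcing.

## 7 Discussion and possible extensions

Theorem 1 reduces the persistence problem for this class of models to the two numbers $\Gamma$ and $\Lambda$. It also shows what the normal approximation of [1, 14, 15] does and does not capture. Near equilibrium $V(h)\approx(x^2+(y-1)^2)/2$, which corresponds to a normal law in which prevalence has squared coefficient of variation $1/\Lambda$. Ranking models by this coefficient therefore orders their exponents correctly. Extrapolating the normal density to $y=0$, however, gives the exponent $\Lambda/2$, which is too small by a factor of $2\kappa\approx3.4$.

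Several questions remain. For $\Lambda\to\infty$ we have found only the exponent, not the pre-factor. We have not treated $\Lambda\to0$, nor given error bounds at fixed $\mu$. Our process starts at the endemic equilibrium, so fade-out directly after an initial epidemic is a separate matter. Finally, seasonal forcing can resonate with the orbits of (3), and a reduction to one dimension should then no longer be expected.

## Appendix

We prove lemma 2, using the notation of section 4 and writing $L=\ln(1/\delta)$. There are three stages:

1. A weak reduction in transmission drives the energy above $L^9$, unless $y\le\delta^4$ first.
2. The unmodified process then reaches $y\le\delta^4$.
3. The remaining cases recover.

**Stage 1.** Let $K=K_0^2$, with $K_0$ large. Start with $h>K$ in the finite set
$$\mathcal D=\{K_0\le h\le L^9,\ y>\delta^4\},$$
and let $T_{\mathcal D}$ be the exit time. If initially $h>L^9$ or $y\le\delta^4$, this stage is omitted. The constants below do not depend on $K_0$.

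Put $\ell=-\ln y$. Until $T_{\mathcal D}$, modify the infection rates by replacing the factor $s$ with $1+\omega$, where
$$\omega=\delta x-\delta^2e^{\ell/8}.$$
Write $\mathcal L',\Pr',E'$ for the modified process. The identities (11) hold for $\mathcal L'$ with $1+\omega$ in place of $s$. On $\mathcal D$ we have $\delta^2e^{\ell/8}\le\delta^{3/2}$, $x^2+y\le Ch$ and $\omega^2\le C\delta^2h$.

Let $n=y/\nu\ge c$. Define the bounded ratios $\rho=wu/y$ and $\rho_1=w\lambda/y$. For each transition put $q=\Delta y/y$, and let $J=\sum q^2$. Transitions that change $I$ have total rate $O(n)$ and satisfy $|q|\le C/n$. Hence
$$yJ\le C\nu\le C\delta^2,\qquad\sum|q|/n\le C\sqrt J.$$
Except at the jump to $I=0$, we have $c\le1+q\le C$, and so
$$cq^2\le\Delta\ell+q\le Cq^2,\qquad\Delta\rho=\frac{\Delta(wu)-\rho\Delta y}y+O(|q|/n).$$
At the jump to $I=0$ we adopt the convention $\Delta\ell=2$, $\Delta\rho=0$, under which both statements still hold. It follows that
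$$\mathcal L'\ell=-\omega\rho_1+J_1,\quad cJ\le J_1\le CJ,\qquad\mathcal L'\rho=\rho_1-1+O(|\omega|+\sqrt J).$$
Also $\Delta\omega=O(\delta^2\nu+\delta^{3/2}|q|)$, and
$$\mathcal L'\omega=O\big(\delta^2h+\delta^{3/2}(|\omega|+J)\big),\qquad\sum\Delta\omega\,\Delta\rho=O(\delta^2\nu+\delta^{3/2}\sqrt J).$$

Set $\tilde\ell=\ell+\omega\rho$ and $\tilde y=e^{-\tilde\ell}$. In $\mathcal L'\tilde\ell$ the terms $\omega\rho_1$ cancel. Each error term containing $\sqrt J$ is at most a small multiple of $J$ plus $C\delta^2h$. Using $x=X+O(\delta h)$, we obtain
$$\begin{aligned}\mathcal L'\tilde\ell&=-\delta X+\delta^2e^{\ell/8}+J_2+O(\delta^2h),&\sum(\Delta\tilde\ell)^2&\le C(J+\delta^2h),\\ \mathcal L'X&=\delta(1-\tilde y)+O(\delta^2h^{3/2}),&\sum(\Delta X)^2&\le C\delta^4h,\end{aligned} \tag{21}$$
where $cJ\le J_2\le CJ$.

The function $\tilde h=X^2/2+e^{-\tilde\ell}-1+\tilde\ell$ equals $h+o(1)$ and is convex in $(X,\tilde\ell)$. Therefore
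$$\mathcal L'\tilde h\ge X\mathcal L'X+(1-\tilde y)\mathcal L'\tilde\ell\ge\delta^2e^{\ell/8}+cJ-C\delta^2h^2.$$
Moreover $|\Delta\tilde h|\le C$ and $\sum(\Delta\tilde h)^2\le C(J+\delta^2h^3)$. For $K_0$ large, these bounds give
$$\mathcal L'(-1/\tilde h)\ge\frac{\delta^2e^{\ell/8}+cJ}{2h^2}-C\delta^2. \tag{22}$$

This drift is positive only in the troughs between epidemics. To spread the gain round the whole orbit, let $\psi(\ell)=1+\ln(1+e^\ell)$ and $U=-X\psi(\tilde\ell)$. On $\mathcal D$, both $X$ and $\psi$ are bounded by powers of $L$, and $0<\psi',\psi''<1$. By (21),
$$\mathcal L'(\delta U)=\delta^2\Big\{\frac{X^2}{1+\tilde y}+(\tilde y-1)\psi(\tilde\ell)\Big\}+o(\delta^2)+o(J/h^2).$$
Now $X^2/(1+\tilde y)+1+\tilde y\ge(X^2/2+\tilde y)^{1/2}$ and $1\le\psi(\ell)\le2+\ell_+$, where $\ell_+=\max(\ell,0)$. So the expression in braces is at least $\sqrt h-2\ell_+-5$. Together with (22), this shows that $\Phi=-1/\tilde h+\delta U$ satisfies
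$$\mathcal L'\Phi\ge\delta^2\Big\{\frac{e^{\ell/8}}{2h^2}+\sqrt h-2\ell_+-C\Big\}.$$
If $\ell\le\sqrt h/4$, the braces are at least $\sqrt{K_0}/2-C$. Otherwise $\ell>\sqrt{K_0}/4$, and they are at least $e^{\ell/8}/(512\ell^4)-2\ell-C$. Hence $\mathcal L'\Phi\ge\delta^2$ on $\mathcal D$ when $K_0$ is large.

Initially $\Phi\ge-K_0^{-2}-o(1)$. At exit $\Phi\le o(1)$, and $\Phi\le-1/K_0+o(1)$ if $h<K_0$. For small $\mu$, Dynkin's formula therefore gives
$$\delta^2E'[T_{\mathcal D}]\le2/K_0^2,\qquad{\Pr}'(h<K_0\text{ at exit})\le2/K_0.$$
Let $B$ be the event that $T_{\mathcal D}\le\eta/(2\Gamma)$ and that, at exit, $h>L^9$ or $y\le\delta^4$. Then $p'=\Pr'(B)$ can be made as close to 1 as we wish by increasing $K_0$.

It remains to undo the modification. Let $\mathcal K$ be the relative entropy of the modified law with respect to the original law, up to time $T_{\mathcal D}$. Since $r\ln r-r+1\le(r-1)^2$,
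$$\mathcal K\le C\,E'\int_0^{T_{\mathcal D}}\frac y\nu\,\delta^4y^{-1/4}\,dt\le C\Lambda\delta^2E'\int_0^{T_{\mathcal D}}(1+y)\,dt.$$
Dynkin's formula for $X$ gives $\delta^2E'\int_0^{T_{\mathcal D}}y\,dt\le\delta^2E'[T_{\mathcal D}]+o(1)$. Hence $\mathcal K\le C\Lambda/K_0^2$. Relative entropy cannot increase on passing to the indicator of $B$, so
$$-p'\ln\Pr(B)\le\mathcal K-p'\ln p'-(1-p')\ln(1-p').$$
As $\Lambda\ge\Lambda_0$, we can choose $K_0$ so that $\Pr(B)\ge e^{-\eta\Lambda/2}$. The state at exit lies in $\mathcal G$.

**Stage 2.** Suppose that the state lies in $\mathcal G$, with $h>L^9$ and $y>\delta^4$. Then $x\ge L^4$, or $y\ge L^4$, or $x\le-L^4$. We show that the unmodified process reaches $y\le\delta^4$ in time $o(\delta^{-2})$ with probability $1-o(1)$, uniformly in the initial state.

Each step below is also stopped if $y\le\delta^4$, when we are done, or if $S+|I|>3N$. The latter requires $N$ births, and so has probability $o(1)$ in time $o(\delta^{-2})$. Before then, $s\le C$, $y\le C\delta^{-2}$ and $|X|\le C/\delta$.

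For a constant $\epsilon=o(1)$, put $y_\epsilon=y-\epsilon\,wu=(1+o(1))y$. By (11),
$$\mathcal Ly_\epsilon=\epsilon y+((1-\epsilon)s-1)w\lambda,\qquad\sum(\Delta y_\epsilon)^2\le C\nu y,\qquad|\Delta y_\epsilon|\le C\nu. \tag{23}$$

*(a) From $x\ge L^4$ to $y\ge L^4$.* Run until $y\ge L^4$ or $x<L^4/2$. Take $\epsilon=\delta L^4/4$ and $y_*=C_1\nu/\epsilon$, which is less than 1 for small $\mu$. If the constant $C_1$ is large, (23) gives
$$\mathcal L\ln(y_\epsilon+y_*)\ge c\epsilon\frac y{y+y_*}.$$
The logarithm can increase by at most $5L$, so $E\int y/(y+y_*)\,dt\le CL/\epsilon$. Since $y\ge c\nu$, the mean duration is at most $CL/\epsilon^2=o(\delta^{-2})$. Since $y\le L^4$, we also have $\delta E\int y\,dt\le CL$.

Now $\mathcal LX\ge-\delta y-\mu X$, and the martingale part of $X$ has variance at most $C\delta^2\nu E\int(1+y)\,dt=o(1)$. Considering $e^{\mu t}X$ for $t\le1/(10\mu)$, we see that $X$ stays above $2L^4/3$ with probability $1-o(1)$. As $x=X+o(1)$, the step then ends with $y\ge L^4$.

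*(b) From $y\ge L^4$ to $x<0$ with $y\ge L^3$.* Run until $x<0$ or $y<L^3$. Here $\mathcal LX\le-\delta L^3/2$, so the mean duration is at most $C\delta^{-2}L^{-3}$. Also $\mathcal Ly\ge0$, so $\mathcal L(1/y)\le C\delta^2L^{-6}$. The probability of ending with $y<L^3$ is thus at most $L^3(L^{-4}+CL^{-9})=o(1)$.

*(c) From $x<0$ and $y=y(0)\ge L^3$ to $x\le-L$.* Run until $x\le-L$, or $y<y(0)/\sqrt L$, or time $1/(\delta L)$ has passed. Here $\mathcal LX\le-\delta y(0)/(2\sqrt L)$, while $X$ starts below $C\delta y(0)$ and stays above $-L-1$. The mean duration is therefore at most $C(\delta^{-1}L^{-3/2}+\sqrt L)$, and the time limit is reached with probability $o(1)$.

With $\epsilon=-2\delta L$, (23) shows that $e^{-4\delta Lt}/y_\epsilon$ is a supermartingale. So the probability of ending with $y<y(0)/\sqrt L$ is $O(L^{-1/2})$.

*(d) From $x\le-L$ to $y\le\delta^4$.* Run for time $\sqrt L/\delta$, stopping if $x>-L/2$. Births increase $x$ at mean rate $O(\delta)$, so that stop has probability $O(L^{-1/2})$. With $\epsilon=-\delta L/2$, (23) gives $\mathcal Ly_\epsilon\le-\delta Ly_\epsilon/3$. The probability of completing the run with $y>\delta^4$ is thus at most $C\delta^{-6}\exp(-L^{3/2}/3)=o(1)$.

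**Stage 3.** Now $y\le\delta^4$ and $S\le3N$, so there are at most $C\delta^4/\nu\le C\delta^2\Lambda$ infected individuals. With probability $1-o(1)$ there are fewer than $N$ births in the next unit of time, and then $S\le4N$ throughout it.

While $S\le4N$, infections can be generated by thinning contacts that each individual in stage $i$ makes at rate $4\beta_i$. Independently of each other and of the births, the infected individuals each have probability at least $c$ of being removed within unit time without making a contact. Extinction therefore follows with probability at least $(1-o(1))e^{-C\delta^2\Lambda}$.

Stages 2 and 3 together take time $o(1/\Gamma)$ and succeed with probability $e^{-o(\Lambda)}$. Combined with stage 1, this proves lemma 2. $\square$
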